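\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\PP}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\D}{HD}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sharp rates for the approximated depth]{Sharp uniform convergence rates for the approximated halfspace depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The halfspace depth is often approximated by the least univariate depth among $n$ random projections. Uniform error bounds for this procedure have been known under continuity or symmetry assumptions, and exact rates only for spherically symmetric distributions. We give two-sided bounds for every probability measure on $\R^d$, and a necessary and sufficient condition for uniform consistency. The expected number of directions needed for precision $\eps$ is determined by a capacity, up to a doubling of $\eps$ and a factor of order $d+\log(1/\eps)$. Neither term of this factor can be dropped. No distribution other than a point mass is approximated faster than at the rate $(\log n/n)^{2/(d-1)}$. Smooth densities with regular tails attain this rate, and we find the exact constant. For log-concave densities the expected error is $O(n^{-1/(d-1)})$, which is optimal.
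\end{abstract}

\maketitle

\section{Introduction}

A data depth orders the points of $\R^d$ from the centre of a distribution outwards, and so makes ranks and quantiles available for multivariate data. The best known depth is that of Tukey \cite{Tukey}. It assigns to a point the least probability of a closed halfspace containing it; see \cite{NSW} for a survey.

Exact evaluation of this depth is NP-hard \cite{JP}. A popular remedy is to examine only $n$ halfspaces with random normals \cite{Dyc,CN}. Nagy, Dyckerhoff and Mozharovskyi \cite{NDM} bounded the resulting uniform error by the modulus of continuity of the halfspace probabilities, evaluated at the covering radius of the normals. This bound needs equicontinuity and, trivial cases aside, is never of smaller order than $(\log n/n)^{1/(d-1)}$. By a separate argument they obtained the exact rate for unimodal spherically symmetric densities. Briend, Lugosi and Oliveira \cite{BLO} later studied log-concave distributions, with emphasis on individual points and on the dependence on $d$. We know of no other sharp uniform rates.

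Here we remove all assumptions from the main theorems of \cite{NDM}, and supply lower bounds. For an arbitrary distribution, we determine the uniform error up to logarithmic factors in $n$, and identify its limit. A finer description by means of a capacity accounts for the logarithmic factors too, up to a loss that we show to be unavoidable. We then find the best rate that a distribution can have, the exact asymptotics for smooth densities, and the worst rate for log-concave densities.

The general upper bounds use the $\eps$-net theorem \cite{HW,BEHW}, which was applied to the approximation of convex bodies in \cite{Nas}. Distribution-dependent refinements of that theorem, obtained by restricting the sample to a small region, are studied in \cite{Han,KZ}. Capacities of the kind used here go back to Kahane's work on random coverings \cite{Kah} and to Lyons' work on percolation on trees \cite{Lyo}. The lower bound by the capacity is their second moment argument. The matching upper bound for Vapnik--Chervonenkis (VC) classes appears to be new.

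Section~\ref{s:not} sets the notation, and Section~\ref{s:main} contains the results for arbitrary distributions. Particular classes of distributions are treated in Section~\ref{s:app}, and projection depths in Section~\ref{s:proj}. Section~\ref{s:disc} lists what remains open. The proofs are collected in the appendix.

\section{Halfspace depth and its approximations}\label{s:not}

Let $d\ge2$, and let $X$ have a Borel probability distribution $P$ on $\R^d$. Write $\sigma$ for the uniform probability measure on the unit sphere $\Sph$. Write $B(v,r)\subset\Sph$ for the closed cap with centre $v$ and geodesic radius $r$, and set $a_d(r)=\sigma(B(v,r))$. Note that $a_d(r)$ is asymptotic to a constant multiple of $r^{d-1}$ as $r\to0$.

For independent directions $U_1,U_2,\dots$ with distribution $\sigma$, the halfspace function, the depth and the approximated depth are
\[
\varphi_x(u)=\PP(\ip uX\le\ip ux),\qquad \D(x)=\inf_{u\in\Sph}\varphi_x(u),\qquad \D_n(x)=\min_{i\le n}\varphi_x(U_i).
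\]
For a non-empty Borel set $C\subset\R^d$ we study the non-increasing sequence
\[
\Delta_n(C)=\sup_{x\in C}\bigl(\D_n(x)-\D(x)\bigr).
\]
The probability space is taken to be complete. The events below, being projections of Borel sets or their complements, are then measurable.

Our basic objects are the sets of nearly optimal directions
\[
G_x(\eps)=\{u\in\Sph\colon\varphi_x(u)\le\D(x)+\eps\},\qquad\eps\ge0 .
\]
We have $\Delta_n(C)\le\eps$ if and only if each set $G_x(\eps)$, $x\in C$, contains one of $U_1,\dots,U_n$.

\section{Approximation of the halfspace depth: Main results}\label{s:main}

Throughout this section, $P$ and $C$ are arbitrary unless stated otherwise.

\subsection{Almost sure bounds}

The bounds of \cite{NDM} are expressed through the modulus of continuity
\[
\delta(r)=\sup_{x\in C}\,\sup_{v\in\Sph}\,\sup_{u\in B(v,r)}|\varphi_x(u)-\varphi_x(v)|.
\]
We replace it by two smaller quantities. For $b\in(0,1]$ and $r\in(0,\pi/2]$ put
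\[
\omega(b)=\sup_{x\in C}\min\{\eps\ge0\colon\sigma(G_x(\eps))\ge b\},\qquad
\delta_*(r)=\sup_{x\in C}\,\inf_{v\in\Sph}\,\sup_{u\in B(v,r)}\bigl(\varphi_x(u)-\D(x)\bigr).
\]

\begin{theorem}\label{t:as}
\begin{enumerate}
\item[(i)] Almost surely, for all $n$ large enough,
\[
\omega\Bigl(\frac1{n\log^2n}\Bigr)\le\Delta_n(C)\le\omega\Bigl(\frac{8d\log n}{n}\Bigr)+n^{-d}.
\]
\item[(ii)] We have $\omega(a_d(r))\le\delta_*(r)\le\min\{\delta(r),\,\omega(b)+\sqrt d\,r/b\}$ for all $r$ and $b$. Moreover, $\Delta_n(C)\to\omega(0+)=\delta_*(0+)$ almost surely. In particular, the approximation is uniformly consistent on $C$ if and only if $\delta_*(0+)=0$.
\item[(iii)] For each $\gamma>d$, almost surely for all $n$ large enough,
\[
\Delta_n(C)\le\delta_*\Bigl(a_d^{-1}\Bigl(\frac{\log n+\gamma\log\log n}{n}\Bigr)\Bigr).
\]
\end{enumerate}
\end{theorem}

Part (iii) has the same short proof as \cite[Theorems~1 and~2]{NDM}, and contains them because $\delta_*\le\delta$. By (ii), it gives a bound tending to zero whenever uniform convergence takes place at all. Part (i) shows that $\omega$ is the right modulus, up to logarithmic factors in its argument.

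\subsection{The number of directions}

The function $\omega$ cannot detect those logarithmic factors. The error is of order $\omega(\log n/n)$ for Gaussian distributions, but its expectation is of order $\omega(1/n)$ for the uniform distribution on a cube (Section~\ref{s:app}). What also matters is how the sets $G_x(\eps)$ overlap. Define
\begin{equation}\label{e:energy}
\mathcal E_\eps(t)=\inf_\nu\sum_{x,y}\nu(x)\nu(y)\exp\bigl\{t\,\sigma(G_x(\eps)\cap G_y(\eps))\bigr\},\qquad
T(\eps)=\int_0^\infty\frac{\dd t}{\mathcal E_\eps(t)},
\end{equation}
where $\nu$ runs over the finitely supported probability measures on $C$. Thus $\mathcal E_\eps(t)$ is a minimal energy, and $T(\eps)$ is an integrated capacity. Let $N(\eps)=\inf\{n\colon\Delta_n(C)\le\eps\}$ be the number of directions needed for precision $\eps$.

\begin{theorem}\label{t:cap}
For all $\eps\ge0$ and $\eta\in(0,1)$,
\[
T(\eps)\le\E N(\eps)\qquad\text{and}\qquad\E N(\eps+\eta)\le2^{13}\bigl(d+\log(1/\eta)\bigr)\,T(\eps).
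\]
If the class $\{G_x(\eps)\colon x\in C\}$ has VC dimension at most $V\ge1$, then
\[
T(\eps)\le\E N(\eps)\le2^{12}\,V\,T(\eps).
\]
This holds with $V=d$ whenever $\D$ is constant on $C$.
\end{theorem}

On a contour of the depth, the number of directions is thus known for every $P$ up to a factor that depends only on $d$. The same is true on all of $\R^d$ for elliptically symmetric and $p$-symmetric distributions. There the sets $G_x(\eps)$ are given by one linear inequality in $d+1$ fixed functions of $u$, so their VC dimension is bounded in terms of $d$ \cite{Dud}.

One would like such a statement on $\R^d$ for every $P$. It is false, and both terms of the factor in Theorem~\ref{t:cap} are needed.

\begin{theorem}\label{t:sharp}
Let $C=\R^d$.
\begin{enumerate}
\item[(i)] If $P$ is a point mass and $\eps<1/2$, then $T(\eps)\le4$ and $N(2\eps)\ge d+1$.
\item[(ii)] For $d=2$ there is $c>0$ with the following property. For arbitrarily small $\eps>0$, some $P$ with a bounded density satisfies $T(\eps)<\infty$ and $\E N(2\eps)\ge c\log(1/\eps)\,T(\eps)$.
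\end{enumerate}
\end{theorem}

\subsection{The best possible rate}

For Gaussian distributions the error is of order $(\log n/n)^{2/(d-1)}$ \cite[Theorem~7]{NDM}. No non-trivial distribution does better.

\begin{theorem}\label{t:low}
If $P$ is not a point mass, there is $c=c(P)>0$ such that almost surely, for all $n$ large enough, $\Delta_n(\R^d)\ge c\,(\log n/n)^{2/(d-1)}$.
\end{theorem}

\section{Applications to probability distributions}\label{s:app}

\subsection{Distributions that vanish on hyperplanes}

If every hyperplane is $P$-null, then $\Delta_n(\R^d)\to0$ almost surely. This removes the bounded support assumption from \cite[Theorem~4]{NDM}. Indeed, $(x,u)\mapsto\varphi_x(u)$ is then continuous, hence uniformly continuous for $\|x\|\le R$. For $\|x\|>R$ we have $\varphi_x\le\PP(\|X\|\ge R/2)$ on $B(-x/\|x\|,\pi/3)$. Letting $R\to\infty$ gives $\delta_*(0+)=0$, and Theorem~\ref{t:as} applies.

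\subsection{Smooth densities}

Let $P$ have a continuously differentiable density $f$ with
\begin{equation}\label{e:grad}
\|\nabla f(y)\|\le A(1+\|y\|)^{-d-1-\beta}\qquad\text{for some }A,\beta>0.
\end{equation}
For $x\in\R^d$ and $v\in\Sph$ consider the matrix
\[
H(x,v)=\int_{v^\perp}zz\tr\ip v{\nabla f(x+z)}\dd z,
\]
and write $\det_v$ for the determinant of a quadratic form restricted to $v^\perp$. Let $\kappa(C)$ be the supremum of $\det_vH(x,v)$ over those $x\in C$ for which $\varphi_x$ has a unique minimizer $v$. If there is no such $x$, put $\kappa(C)=0$. For unbounded $C$ we need a tail condition:
\begin{enumerate}
\item[(T)] There is $c_0\in(0,1]$ such that for all $x$ of large norm, $\varphi_x$ has a minimizer $v$ with $|\ip vx|\ge c_0\|x\|$.
\end{enumerate}
It holds for compactly supported distributions, where $v=-x/\|x\|$ works, and for elliptically symmetric ones. It also holds for finite mixtures of non-degenerate Gaussians. For these, $\D(x)\le Ke^{-c\|x\|^2}$ and $\varphi_x(v)\ge ce^{-K\ip vx^2}$ with some $c,K>0$.

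\begin{theorem}\label{t:smooth}
Assume \eqref{e:grad}, and let $C$ be open. If $C$ is bounded, or if {\rm(T)} holds, then $\kappa(C)<\infty$ and
\[
\lim_{n\to\infty}\frac{\Delta_n(C)}{\bigl(a_d^{-1}(\log n/n)\bigr)^2}=\frac12\,\kappa(C)^{1/(d-1)}\qquad\text{almost surely.}
\]
\end{theorem}

The limit is positive for $C=\R^d$ by Theorem~\ref{t:low}. The error is therefore of the order of the square of the general bound of \cite{NDM}. The formula is an analogue of the theorem of Glasauer and Schneider \cite{GS} on random polytopes inscribed in a smooth convex body. Here no curvature is assumed to be positive, and minimizers need not be unique.

\begin{example}[Elliptically symmetric distributions]
Assume \eqref{e:grad}, and let $\varphi_x(u)=F(\ip u{x-\mu}/\sqrt{u\tr\Sigma u})$. Suppose that $x$ is at Mahalanobis distance $t>0$ from $\mu$. The minimizer $v$ is proportional to $-\Sigma^{-1}(x-\mu)$, and
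\[
\det\nolimits_vH(x,v)=(tF'(t))^{d-1}\det\Sigma\,/\,(v\tr\Sigma v)^d .
\]
With $\lambda$ the least eigenvalue of $\Sigma$, the limit in Theorem~\ref{t:smooth} for $C=\R^d$ is therefore
\[
\frac12\Bigl(\frac{\det\Sigma}{\lambda^d}\Bigr)^{1/(d-1)}\sup_{t>0}tF'(t).
\]
For Gaussian distributions the supremum equals $(2\pi e)^{-1/2}$. In \cite{NDM}, exact constants were obtained only when $\Sigma$ is a multiple of the identity.
\end{example}

\subsection{Log-concave and quasi-concave densities}

For bounded densities with bounded support, \cite[Theorem~5]{NDM} gives the rate $(\log n/n)^{1/(d-1)}$. For log-concave densities and points of fixed depth, the proofs in \cite{BLO} give a modulus of continuity of order $r\log^2(1/r)$. Under convexity, no logarithm is needed.

\begin{theorem}\label{t:qc}
Let $P$ have a density $f$ whose upper level sets are convex, with $f(y)\le A(1+\|y\|)^{-d-\beta}$ for some $A,\beta>0$. There are $c,K>0$, depending only on $d$, $A$ and $\beta$, such that for all $n$ and $\eps>0$
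\[
\PP(\Delta_n(\R^d)>\eps)\le K\exp(-cn\eps^{d-1}),\qquad\E\Delta_n(\R^d)\le Kn^{-1/(d-1)}.
\]
\end{theorem}

Isotropic log-concave densities are bounded by $Ke^{-c\|y\|}$ with constants depending only on $d$ \cite[Theorem~2]{KS}. Hence Theorem~\ref{t:qc} covers all log-concave densities, and its constants depend only on $d$ in the isotropic case.

\begin{example}[Uniform distribution on a cube]
Let $P$ be uniform on $[-1,1]^{d-1}\times[0,2]$. Then $\D(0)=0$, and $\varphi_0(u)$ is at least a constant multiple of the angle between $u$ and $e_d$. Thus $\sigma(G_0(\eps))\le K\eps^{d-1}$, so that $\PP(\Delta_n(\R^d)>\eps)\ge(1-K\eps^{d-1})^n$ for small $\eps$. It follows that $\E\Delta_n(\R^d)\ge cn^{-1/(d-1)}$, and Theorem~\ref{t:qc} is optimal.
\end{example}

\section{Extensions to generalized projection depths}\label{s:proj}

The generalized projection depth \cite{Dyc,NDM} and its approximation arise when $\varphi_x(u)$ is replaced by $c((\ip ux-m_u)/s_u)$. Here $c\colon\R\to[0,1]$ is continuous and non-increasing, and $m_u\in\R$ and $s_u>0$ are the location and the scale of $\ip uX$. We assume only that $m_u$ and $s_u$ are Borel functions of $u$.

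Theorem~\ref{t:as}(i), the convergence $\Delta_n(C)\to\omega(0+)$, and Theorem~\ref{t:cap} all hold for this depth. They also hold, for both depths, when $\sigma$ is an arbitrary distribution on $\Sph$. Indeed, their proofs use no property of $\sigma$. The form of $\varphi_x$ enters only through Lemma~\ref{l:vc} below, which needs only monotonicity in $\ip ux$.

\section{Discussion}\label{s:disc}

Among all non-trivial distributions, the best uniform rate is $(\log n/n)^{2/(d-1)}$, and smoothness rather than symmetry is what is needed to attain it. Among log-concave distributions the worst expected error is of order $n^{-1/(d-1)}$.

We do not have a deterministic formula that gives $\E N(\eps)$ within a factor depending only on $d$, for every $P$ and $C$. Theorem~\ref{t:sharp} shows that the capacity is not such a formula, but it does not exclude others. We have also not determined the second-order term in Theorem~\ref{t:smooth}, or the dependence on $d$ of the constants in Theorem~\ref{t:qc}.

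\appendix

\section{Proofs of the theoretical results}

Below, $c$ and $K$ denote positive constants that may change from line to line. A set is \emph{hit} if it contains one of $U_1,\dots,U_n$. For all families $(G_x)_{x\in C}$ considered, $\{(x,u)\colon u\in G_x\}$ is a Borel set. We extend $\varphi_x(u)$ to all $u\ne0$ by its defining formula.

\subsection{Three lemmas}

The first two lemmas adapt classical arguments from \cite{Dud} and \cite{HW,BEHW}, respectively.

\begin{lemma}\label{l:vc}
For fixed $\alpha$, the sets $\{u\colon\varphi_x(u)\le\alpha\}$, $x\in\R^d$, form a class of VC dimension at most $d$. For $\eps\ge0$ and $\eta\in(0,1)$ there are sets $G'_x$ with $G_x(\eps)\subset G'_x\subset G_x(\eps+\eta)$ that form a union of at most $3/\eta$ such classes.
\end{lemma}

\begin{proof}
Suppose that $u_1,\dots,u_{d+1}$ are shattered, and take a non-trivial relation $\sum_ic_iu_i=0$. Let $x$ pick out the indices with $c_i>0$, and $x'$ those with $c_i<0$. As $\varphi_x(u)$ is a non-decreasing function of $\ip ux$, we get $c_i\ip{u_i}{x'-x}>0$ whenever $c_i\ne0$. Summing over $i$ gives a contradiction.

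For the second claim take $G'_x=\{\varphi_x\le\alpha(x)\}$ with $\alpha(x)=\min\{1,\eta\lceil(\D(x)+\eps)/\eta\rceil\}$.
\end{proof}

\begin{lemma}\label{l:net}
Let $(G_x)$ be a union of $M$ classes of VC dimension at most $V$. Let $W\subset\Sph$ be a Borel set with $\sigma(W)\le a$, and assume $2na\ge V$ and $nb\ge8$. The probability that some $G_x$ with $\sigma(G_x\cap W)\ge b$ is not hit is at most $2M(2ena/V)^V2^{-nb/2}$.
\end{lemma}

\begin{proof}
Suppose that such a set $G_x\cap W$ is not hit. By Chebyshev's inequality, it contains at least $nb/2$ of the points $U_{n+1},\dots,U_{2n}$ with conditional probability at least $1/2$.

Now condition on $U_1,\dots,U_{2n}$, and swap $U_i$ with $U_{n+i}$ independently at random. A given set of at least $nb/2$ indices ends up in the second half with probability at most $2^{-nb/2}$. If $m$ of the $2n$ points lie in $W$, the Sauer--Shelah lemma shows that the sets $G_x\cap W$ cut out at most $M\sum_{i\le V}\binom mi$ sets of indices. The expectation of this bound is at most $M\sum_{i\le V}(2na)^i/i!\le M(2ena/V)^V$.
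\end{proof}

\begin{lemma}\label{l:disj}
The probability that $m$ disjoint sets, each of measure at most $p<1$, are all hit is at most $1/(m(1-p)^n)$.
\end{lemma}

\begin{proof}
The number of sets that are not hit has mean at least $m(1-p)^n$. It is a sum of negatively correlated indicators, so its variance does not exceed its mean. Apply Chebyshev's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{t:as}}

(i) Let $b=8d\log n/n$, $\eps=\omega(b)$ and $\eta=n^{-d}$. The sets $G'_x$ of Lemma~\ref{l:vc} have measure at least $b$. Lemma~\ref{l:net} with $W=\Sph$ gives
\[
\PP(\Delta_n(C)>\eps+\eta)\le6n^d(2en/d)^dn^{-4d\log2}=O(n^{-3d/4}),
\]
which is summable. This proves the upper bound.

If $\eps<\omega(b)$, some $G_x(\eps)$ has measure less than $b$. Hence $\PP(\Delta_n(C)<\omega(b))\le nb$ for all $n$ and $b$. Apply this with $n=2^{k+1}$ and $b=2^{-k}/\log^2(2^k)$. The Borel--Cantelli lemma and the monotonicity of $\Delta_n(C)$ and $\omega$ give the lower bound.

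(ii) The inequalities $\omega(a_d(r))\le\delta_*(r)\le\delta(r)$ follow from the definitions. Fix $x\in C$ and put
\[
p(v)=\PP\bigl(X\ne x,\ |\ip v{X-x}|\le\|X-x\|\sin r\bigr).
\]
Then $\varphi_x\le\varphi_x(v)+p(v)$ on $B(v,r)$. The points within distance $r$ of an equator have measure at most $\sqrt d\,r$, so $\int p\dd\sigma\le\sqrt d\,r$ by Fubini's theorem. Since $\sigma(G_x(\omega(b)))\ge b$, some $v\in G_x(\omega(b))$ has $p(v)\le\sqrt d\,r/b$. This proves the remaining inequality. Letting $r\to0$ and then $b\to0$ gives $\delta_*(0+)=\omega(0+)$. The convergence follows from (i).

(iii) Let $S_n$ be the least $r$ such that every cap of radius $r$ is hit. Then $\Delta_n(C)\le\delta_*(S_n)$. By Janson's theorem \cite{Jan}, in the form used in \cite[Appendix~A.1]{NDM}, almost surely $\limsup_n(na_d(S_n)-\log n)/\log\log n=d$. \qed

\subsection{Proof of Theorem~\ref{t:cap}}

For any family $(G_x)_{x\in C}$, define $\mathcal E$ and $T$ as in \eqref{e:energy}. Let $N$ be the least $n$ for which all the sets are hit. We prove that $T\le\E N$ always holds, and that
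\begin{equation}\label{e:abs}
\E N\le2^{12}\,V\,T\quad\text{if $(G_x)$ is a union of at most $2^V$ classes of VC dimension at most $V$,}
\end{equation}
where $V\ge1$ is an integer.

This suffices. The second assertion of the theorem is immediate, and the third follows from Lemma~\ref{l:vc}. For the first, apply \eqref{e:abs} to the sets $G'_x$ with
\[
V=\max\{d,\lceil\log_2(3/\eta)\rceil\}\le2(d+\log(1/\eta)),
\]
and note that enlarging the sets increases neither $T$ nor $N$.

\emph{Lower bound.} Let $U_i$ arrive at the $i$th point $\tau_i$ of an independent Poisson process of unit rate. Then $\E\tau_N=\E N$. For a finitely supported $\nu$ put
\[
Y=\sum_x\nu(x)e^{t\sigma(G_x)}\,\mathbf 1\{\text{no point of $G_x$ arrives by time }t\}.
\]
We have $\E Y=1$, and $\E Y^2$ is the energy of $\nu$, that is, the double sum in \eqref{e:energy}. Hence $\PP(\tau_N>t)\ge\PP(Y>0)\ge1/\E Y^2$. Optimize over $\nu$ and integrate over $t$.

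\emph{Upper bound, step 1: an approximate equilibrium measure.} Assume $T<\infty$, so that $\mathcal E$ is unbounded. We have $\mathcal E(0)=1$ and $\mathcal E(t)\le\mathcal E(t+h)\le e^h\mathcal E(t)$ for $h\ge0$. Thus we can fix $t$ with $\mathcal E(t)=8$. Then $2<t\le8T$.

For small $s>0$ choose $\nu$ of energy at most $8+s^2$, and put $\Phi(x)=\sum_y\nu(y)e^{t\sigma(G_x\cap G_y)}$. Mixing $\nu$ with the point mass at $x\in C$ gives
\[
8\le(1-s)^2(8+s^2)+2s(1-s)\Phi(x)+s^2e^t .
\]
For $s$ small enough, it follows that $\Phi(x)\ge7$ for all $x\in C$.

Let $\rho(u)=\sum_y\nu(y)\mathbf 1_{G_y}(u)$ and $W_j=\{\rho\ge2^{-j}\}$ for $j\ge1$. Jensen's inequality gives $t\int\rho^2\dd\sigma\le\log9$. Therefore
\begin{equation}\label{e:Wj}
t\,\sigma(W_j)\le3\cdot4^j .
\end{equation}

\emph{Step 2: each $x\in C$ has an index $j$ with $t\,\sigma(G_x\cap W_j)\ge j/10$.} Suppose that this fails for some $x$, and put $Z(y)=t\,\sigma(G_x\cap G_y)$. Let $k\ge1$. The $\nu$-average of $Z$ over any set of $\nu$-measure at least $2^{-k}$ is at most
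\[
t\int_{G_x}\min\{1,2^k\rho\}\dd\sigma\le t\,\sigma(G_x\cap W_k)+\sum_{j>k}2^{k+1-j}\,t\,\sigma(G_x\cap W_j)<\frac{3k+4}{10}.
\]
Hence $\nu(Z\ge(3k+4)/10)<2^{-k}$ for every $k\ge1$. This gives
\[
\Phi(x)=\sum_y\nu(y)e^{Z(y)}\le\sum_{k\ge0}2^{-k}e^{(3k+7)/10}=\frac{e^{0.7}}{1-e^{0.3}/2}<7,
\]
contradicting step 1.

\emph{Step 3: summing over the scales.} Let $n=\lceil400Vt\rceil\le401Vt$. By \eqref{e:Wj}, Lemma~\ref{l:net} applies to $W_j$ with $a=3\cdot4^j/t$ and $b=j/(10t)$. Here $2ena/V\le2^{13+2j}$ and $nb/2\ge20Vj$. By step 2,
\[
\PP(N>n)\le\sum_{j\ge1}2\cdot2^{V(14-18j)}<\frac15 .
\]
Considering independent blocks of $n$ directions, we get $\E N\le5n/4\le502Vt\le2^{12}VT$. \qed

\subsection{Proof of Theorem~\ref{t:sharp}}

Suppose that $\sigma(G_x\cap W)\ge\gamma\sigma(W)$ for all $x$ in the support of $\nu$. With $\rho$ as above, the inequalities of Jensen and Cauchy--Schwarz show that the energy of $\nu$ is at least
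\begin{equation}\label{e:jensen}
\exp\Bigl(t\int\rho^2\dd\sigma\Bigr)\ge\exp\bigl(t\gamma^2\sigma(W)\bigr).
\end{equation}

(i) Let the atom be the origin. Each $G_x(\eps)$ contains an open hemisphere, so \eqref{e:jensen} gives $T(\eps)\le4$. For any $U_1,\dots,U_d$ there is $x\ne0$ with $\ip{U_i}x\ge0$ for all $i\le d$. At this point $\D_d(x)=1$ and $\D(x)=0$.

(ii) We perturb the Cauchy density $f_0(y)=(2\pi)^{-1}(1+\|y\|^2)^{-3/2}$. Its halfspace function is $\varphi^0_x(u)=F(\ip ux)$ and its depth is $\D^0(x)=F(-\|x\|)$, where $F$ is the Cauchy distribution function. Write $L(\theta,t)=\{y\colon y_2\le t+\theta y_1\}$. This halfplane has normal $u=(-\theta,1)/\sqrt{1+\theta^2}$, and its boundary passes through $x$ when $t=x_2-\theta x_1$.

\emph{Step 1: a localized perturbation.} Let $\chi\colon\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1/2,1/2]$, and zero outside $(-1,1)$. Write $\chi(t)=\int\hat\chi(\tau)e^{\mathrm i\tau t}\dd\tau$, and define the real function
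\[
h(y_1,y_2)=\int\hat\chi(y_1\tau)\hat\chi(\tau)\,\mathrm i\tau|\tau|\,e^{\mathrm i\tau y_2}\dd\tau .
\]
Three integrations by parts give $|h(y)|\le K(1+\|y\|)^{-3}$ for $|y_1|\le1$. The identity $h(y_1,y_2)=y_1^{-3}h(1/y_1,y_2/y_1)$ extends this bound to all $y$. The integral of $h$ over each vertical line is zero. Integrating first in $y_2$, and then substituting $\xi=y_1\tau$, we find
\[
\int_{L(\theta,t)}h=\iint\hat\chi(\xi)\hat\chi(\tau)e^{\mathrm i(\xi\theta+\tau t)}\dd\xi\dd\tau=\chi(\theta)\chi(t).
\]

Let $k$ be large and even, and let $J_1,\dots,J_M$ be all the $k/2$-element subsets of $\{1,\dots,k\}$. Put $w=M^{-4}$, $\theta_i=3iw$ and $t_j=-1+3jw$. The functions $h_{ij}(y)=h(y_1,(y_2-t_j-\theta_iy_1)/w)$ satisfy $|h_{ij}|\le Kf_0$. So for $q=c_1w/(kM)$, with $c_1$ a small absolute constant,
\[
f=f_0-\frac qw\sum_{j\le M}\sum_{i\in J_j}h_{ij}
\]
is a bounded probability density. Its distribution $P$ satisfies
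\[
P(L(\theta,t))=F\Bigl(\frac t{\sqrt{1+\theta^2}}\Bigr)-q\sum_{j\le M}\sum_{i\in J_j}\chi\Bigl(\frac{\theta-\theta_i}w\Bigr)\chi\Bigl(\frac{t-t_j}w\Bigr),
\]
and at most one term of the sum is non-zero. The only halfplanes that gain mass are complements of these, and they have Cauchy mass close to $3/4$.

Take $\eps=q/3$, so that $\log(1/\eps)\le Kk$. Let $I_i$ be the arc of normals with $|\theta-\theta_i|<w$, and let $W=\bigcup_iI_i$. Then $ckw\le\sigma(W)\le kw/\pi$.

\emph{Step 2: many directions are needed.} At $x=(0,t_j)$ we have $\D(x)\le\D^0(x)+Kk^2w^2-q$. Outside $\bigcup_{i\in J_j}I_i$ we have $\varphi_x\ge\D^0(x)$. So this union contains $G_x(2\eps)$ when $k$ is large. Precision $2\eps$ therefore requires that more than $k/2$ of the arcs be hit. Wald's identity gives $\E N(2\eps)\ge k/(2\sigma(W))\ge1/w$.

\emph{Step 3: the capacity is small.} We divide the points $x\in\R^2$ into two types.

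Suppose first that $\D(x)\ge\D^0(x)-\eps/2$. Since $F(t)-F(t\cos r)\le Kr^2$ for all $t\ge0$, the set $G_x(\eps)$ contains an arc of length $c\sqrt\eps$. It thus contains one of $m\le K\eps^{-1/2}$ fixed arcs of measure at least $c\sqrt\eps$. A measure $\nu$ carried by such points has energy at least $m^{-1}e^{ct\sqrt\eps}$.

Otherwise, $\varphi_x$ is minimized at a halfplane $L(\theta,t)$, with normal $u$, at which some term $(i,j)$ of the sum is non-zero. Then $F(\ip ux)-F(-\|x\|)\le q$, with $\ip ux$ close to $-1$. So $x$ is within $K\sqrt q$ of $\ip uxu$, and $|x_1|\le K\sqrt w$.

Let $i'\in J_j$ and $|\theta'-\theta_{i'}|\le w/2$. The corresponding intercept $t'=x_2-\theta'x_1$ satisfies $|t'-t|\le Kkw^{3/2}$. Hence, for large $k$,
\[
P(L(\theta',t'))\le\D(x)+K(kw^{3/2}+k^2w^2+qk\sqrt w)\le\D(x)+\eps .
\]
Thus $\sigma(G_x(\eps)\cap W)\ge\sigma(W)/5$. By \eqref{e:jensen}, a measure carried by such points has energy at least $e^{ctkw}$.

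Any $\nu$ gives mass at least $1/2$ to one of the two types. Its energy is then at least a quarter of the corresponding bound, and is also at least $1$. Therefore
\[
T(\eps)\le K\eps^{-1/2}\log(1/\eps)+K/(kw)\le K/(kw).
\]
Together with step 2 this gives $\E N(2\eps)\ge ck\,T(\eps)\ge c\log(1/\eps)\,T(\eps)$. \qed

\subsection{Proof of Theorem~\ref{t:low}}

\emph{Step 1: reduction.} Translate $P$ so that the origin is the centroid of a simplex whose vertices $y_i$ lie in the support of $P$ and span its affine hull $L$. Choose $\rho>0$ such that the simplex contains $\{y\in L\colon\|y\|\le2\rho\}$. Let $\alpha_0=\min_i\PP(\|X-y_i\|\le\rho)>0$.

Write $u_L$ for the orthogonal projection of $u$ onto $L$. Some vertex satisfies $\ip u{y_i}\le-2\rho\|u_L\|$. Hence $\varphi_x(u)\ge\alpha_0$ whenever $\|x\|\le\rho\|u_L\|$.

If $L\ne\R^d$, then almost surely no $(U_i)_L$ vanishes, because $\dim L\ge1$. Taking $x\notin L$ close to the origin gives $\Delta_n(\R^d)\ge\alpha_0$ for all $n$.

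Assume from now on that $L=\R^d$. For $\alpha\in[\alpha_0/2,\alpha_0]$ the regions $D_\alpha=\{\D\ge\alpha\}$ are closed, convex and uniformly bounded. They contain the ball of radius $\rho$ about the origin. For a small $a>0$ define
\[
g_\alpha(z)=\min\{s\colon(z,s)\in D_\alpha\},\qquad z\in[-2a,2a]^{d-1}.
\]
These functions are convex, uniformly bounded, and non-decreasing in $\alpha$. In particular, they are uniformly Lipschitz on $[-3a/2,3a/2]^{d-1}$.

\emph{Step 2: many points with small sets $G_x(\eps)$.} Let $\eps$ be small, $h=\sqrt\eps$, and $Q=[-a,a]^{d-1}$. A telescoping sum over levels spaced $\eps$ apart yields $\alpha$ with $\int_Q(g_{\alpha+\eps}-g_\alpha)\le K\eps$. Write $g=g_{\alpha+\eps}$ and
\[
\Theta_l(z)=g(z+he_l)+g(z-he_l)-2g(z)\ge0,\qquad l\le d-1 .
\]
On each line parallel to $e_l$, the integral of $\Theta_l$ reduces to two boundary terms. Each is the integral of a first difference of $g$ over an interval of length $h$. So $\int_Q\Theta_l\le Kh^2=K\eps$.

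By Markov's inequality, for $\lambda=K\eps$ with $K$ large, we have $g-g_\alpha<\lambda$ and $\max_l\Theta_l<\lambda$ on at least half of $Q$. By Fubini's theorem, this part of $Q$ contains points $z_1,\dots,z_m$, in this order on a line parallel to $e_1$, with gaps at least $\eps^{1/4}$ and $m\ge c\eps^{-1/4}$.

Put $x_j=(z_j,g(z_j)-\lambda)$. Then $x_j\notin D_\alpha$. If $u\in G_{x_j}(\eps)$, then $\varphi_{x_j}(u)<\alpha+\eps$, and so $\ip u{y-x_j}>0$ for all $y\in D_{\alpha+\eps}$. Taking $y=(z,g(z))$ shows that $u$ is a positive multiple of $(-p,1)$, where $p$ belongs to
\[
\partial_j=\{p\colon\ip p{z-z_j}\le g(z)-g(z_j)+\lambda\text{ for all }z\in[-2a,2a]^{d-1}\}.
\]
The map $p\mapsto u$ is injective and Lipschitz, so $\sigma(G_{x_j}(\eps))\le K\operatorname{vol}(\partial_j)$. Testing with $z=z_j\pm he_l$ shows that $\partial_j$ lies in a box with sides at most $3\lambda/h\le K\sqrt\eps$.

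\emph{Step 3: a dichotomy.} Let $n=n(\eps)=\lfloor c_1\eps^{-(d-1)/2}\log(1/\eps)\rfloor$ with $c_1$ small. Suppose first that the sets $\partial_j$ with odd $j$ are pairwise disjoint. Lemma~\ref{l:disj} with $p=K\eps^{(d-1)/2}$ then gives
\begin{equation}\label{e:eighth}
\PP(\Delta_n(\R^d)\le\eps)\le K\eps^{1/8}.
\end{equation}

Otherwise there are $i<j<k$ and $p\in\partial_i\cap\partial_k$. For $p'\in\partial_j$ and $l\in\{i,k\}$, adding the two defining inequalities gives $\ip{p'-p}{z_l-z_j}\le2\lambda$. The points $z_i$ and $z_k$ lie on opposite sides of $z_j$, so $|p'_1-p_1|\le2\lambda\eps^{-1/4}$. Thus $\sigma(G_{x_j}(\eps))\le K\eps^{(d-1)/2+1/4}$. This set is hit with probability at most $K\eps^{1/4}\log(1/\eps)$, and \eqref{e:eighth} holds again.

By the Borel--Cantelli lemma, almost surely $\Delta_{n(2^{-k})}(\R^d)>2^{-k}$ for all large $k$. For $n(2^{-k+1})<n\le n(2^{-k})$ this gives $\Delta_n(\R^d)>2^{-k}\ge c(\log n/n)^{2/(d-1)}$. \qed

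\subsection{Proof of Theorem~\ref{t:smooth}}

Write $\kappa=\kappa(C)$. For $v\in\Sph$ and $w\in v^\perp$ we have
\begin{equation}\label{e:psi}
\psi(w):=\varphi_x(v+w)=\int_{v^\perp}\int_{-\infty}^{-\ip wz}f(x+z+\tau v)\dd\tau\dd z .
\end{equation}
The density is Lipschitz and integrable, so it vanishes at infinity. Integrating \eqref{e:grad} along rays gives $f(y)\le K(1+\|y\|)^{-d-\beta}$. With $y=x+z-\ip wzv$, dominated convergence yields
\[
\nabla\psi(w)=-\int_{v^\perp}zf(y)\dd z,\qquad\nabla^2\psi(w)=\int_{v^\perp}zz\tr\ip v{\nabla f(y)}\dd z,
\]
and both are jointly continuous in $(x,v,w)$. In particular, $v$ is a critical point of $\varphi_x$ when $x$ is the barycentre of $f$ on $x+v^\perp$. This is Dupin's classical observation; see \cite{NSW}. At a critical point,
\begin{equation}\label{e:taylor}
\varphi_x(u)-\varphi_x(v)=\tfrac12(u-v)\tr H(x,v)(u-v)+o(\|u-v\|^2),
\end{equation}
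uniformly for bounded $x$.

Let $x$ and $v$ be as in (T), and let $\|w\|\le c_0/2$. From $\ip{v+w}y=\ip{v+w}x$ we get $\|y\|\ge c_0\|x\|/4$. Also $\|z\|\le\|y\|+\|x\|$, so $\|y\|\ge c(\|x\|+\|z\|)$. Hence
\begin{equation}\label{e:far}
\|\nabla^2\psi(w)\|\le K\|x\|^{-\beta}.
\end{equation}
Together with the continuity of $H$, this shows that $\kappa<\infty$.

Put $g(x,v)=\int_{v^\perp}f(x+z)\dd z$. If $g(x,v)=0$, then $f$ and $\nabla f$ vanish on $x+v^\perp$, and so $H(x,v)=0$. We have $\nabla_x\varphi_x(v)=g(x,v)v$. Hence $\D$ is Lipschitz, and at almost every $x$ it has gradient $g(x,v)v$ for each minimizer $v$. At such $x$, either the minimizer is unique, or $g(x,v)=0$ for all minimizers. In both cases $\det_vH(x,v)\le\kappa$ if $x\in C$. Since $C$ is open, passing to limits shows that \emph{every} $x\in C$ has a minimizer $v_x$ with $\det_{v_x}H(x,v_x)\le\kappa$.

For a positive definite matrix $Q$ let $\|y\|_Q^2=y\tr Qy$ and $E(v,Q,s)=\{u\in\Sph\colon\|u-v\|_Q\le s\}$. As $s\to0$,
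\begin{equation}\label{e:ell}
\sigma(E(v,Q,s))=(1+o(1))\,a_d(s)/\sqrt{\det\nolimits_vQ},
\end{equation}
uniformly in $v$, and in $Q$ from compact sets of such matrices. Fix $\xi\in(0,1/4)$.

\emph{Upper bound.} Let $R$ be large. For $x\in C$ with $\|x\|>R$, redefine $v_x$ to be the minimizer in (T), and put $Q_x=\xi I$. For the other $x\in C$ put $Q_x=H(x,v_x)+\xi'I$, with $\xi'>0$ so small that $\det_{v_x}Q_x\le\kappa+\xi$. This inequality then holds for all $x\in C$, and the $Q_x$ lie in a compact set of positive definite matrices. By \eqref{e:taylor} and \eqref{e:far}, for all small $s$,
\[
G_x(s^2/2)\supset E(v_x,Q_x,s)\qquad\text{for all }x\in C.
\]

Partition the matrices into finitely many small cells, and the sphere into $O(s^{1-d})$ cells of diameter $cs$. This selects $O(s^{1-d})$ of the pairs $(v_x,Q_x)$ such that each $x$ has a selected pair $(v,Q)$ with $\|v-v_x\|_{Q_x}\le\xi s$ and $\|\cdot\|_{Q_x}\le(1+\xi)\|\cdot\|_Q$. Then $E(v_x,Q_x,s)\supset E(v,Q,(1-2\xi)s)$. By \eqref{e:ell} and the union bound,
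\[
\PP(\Delta_n(C)>s^2/2)\le O(s^{1-d})\exp\bigl\{-n(1-2\xi)^da_d(s)/\sqrt{\kappa+\xi}\bigr\}.
\]
Choose $s=s_n$ so that the exponent equals $-(1+\xi)\log n$. The bound is then $O(n^{-\xi})$, which is summable along $n=\lfloor(1+\xi)^k\rfloor$. By monotonicity, almost surely $\limsup_n\Delta_n(C)/s_n^2\le(1+\xi)^{2/(d-1)}/2$. Letting $\xi\to0$ gives the upper bound.

\emph{Lower bound.} We may assume $\kappa>0$. Take $x_0\in C$ with a unique minimizer $v_0$ and $\kappa_0=\det_{v_0}H(x_0,v_0)>0$. Then $Q=H(x_0,v_0)+v_0v_0\tr$ is positive definite, and $g(x_0,v_0)>0$.

For $v$ near $v_0$, let $x(v)$ be the barycentre of $f$ on $x_0+v^\perp$. This map is continuous, $x(v_0)=x_0$, and $v$ is a critical point of $\varphi_{x(v)}$. By \eqref{e:taylor}, there is a neighbourhood $W$ of $v_0$ such that for $u,v\in W$ we have $x(v)\in C$ and
\[
\varphi_{x(v)}(u)-\varphi_{x(v)}(v)\ge\tfrac12(1-\xi)^2\|u-v\|_Q^2 .
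\]
Since $v_0$ is the only minimizer of $\varphi_{x_0}$, the left side is bounded away from zero for $u\notin W$ and $v$ in a smaller neighbourhood $W'$. So for $v\in W'$ and small $s$,
\[
G_{x(v)}\bigl((1-\xi)^2s^2/2\bigr)\subset E(v,Q,s).
\]
If $W'$ is small enough, these sets have measure at most $p=(1+\xi)a_d(s)/\sqrt{\kappa_0}$. At least $cs^{1-d}$ of them are pairwise disjoint.

Choose $s$ so that $p=(1-\xi)\log n/n$. Lemma~\ref{l:disj} gives $\PP(\Delta_n(C)\le(1-\xi)^2s^2/2)=O(n^{-\xi}\log n)$. Use the same subsequence as before, and let $\xi\to0$ and $\kappa_0\to\kappa$. \qed

\subsection{Proof of Theorem~\ref{t:qc}}

Constants depend only on $d$, $A$ and $\beta$. For each $x$ fix a minimizer $v=v_x$ of the continuous function $\varphi_x$. Let $0<r\le1/12$.

\emph{Step 1: a bound that improves with $\|x\|$.} We show that on some cap of radius $r$, centred within distance $10r$ of $v$,
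\begin{equation}\label{e:one}
\varphi_x-\D(x)\le K_1r(1+\|x\|)^{-\beta}.
\end{equation}
Let $e$ be a unit vector with $x=\|x\|e$. The directions of the vectors $u=v-6re+w$ with $\|w\|\le2r$ cover such a cap. If $\ip u{y-x}\le0<\ip v{y-x}$, then
\[
0<\ip v{y-x}\le6r\ip e{y-x}+2r\|y-x\|.
\]
The right side is non-positive when $\|y\|\le\|x\|/2$. Hence $\|y\|>\|x\|/2$ and $0<\ip v{y-x}\le24r\|y\|$. In the shell $2^j\le1+\|y\|<2^{j+1}$, such points $y$ have volume at most $Kr2^{jd}$, and probability at most $Kr2^{-j\beta}$. Summing over $j$ with $2^{j+1}>1+\|x\|/2$ gives \eqref{e:one}. We may assume $K_1\ge12$.

\emph{Step 2: a bound that is small for most directions.} For $0<s<A$, the convex set $L_s=\{f>s\}$ lies in the ball of radius $R_s=(A/s)^{1/(d+\beta)}\ge1$ about the origin. Let $\mu_s$ be its surface area measure, taken to be zero if $L_s$ has no interior. Define a measure on $\Sph$ by
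\[
\Lambda(W)=\int_0^AR_s\bigl(\mu_s(W)+\mu_s(-W)\bigr)\dd s .
\]
Its total mass is at most $K\int_0^AR_s^d\dd s\le K$. We show that for every $\theta>0$, on $B(v,r)$,
\begin{equation}\label{e:two}
\varphi_x-\D(x)\le K_2\,r(1+\|x\|)^d\bigl(\Lambda(B(v,\theta))+r/\theta\bigr).
\end{equation}

Let $w\in v^\perp$ with $\|w\|\le\tan r\le2r$, and let $\psi$ be as in \eqref{e:psi}. Since $\psi(-w)\ge\psi(0)$,
\[
\psi(w)-\psi(0)\le\psi(w)+\psi(-w)-2\psi(0)=\int_{v^\perp}\int_0^{|\ip wz|}\bigl(f(x+z+\tau v)-f(x+z-\tau v)\bigr)\dd\tau\dd z .
\]
Write $f=\int_0^A\mathbf 1_{L_s}\dd s$, and consider the contribution of one set $L_s$. This set lies within distance $\ell=R_s(1+\|x\|)$ of $x$. The inner integral is thus at most $2r\ell$. It vanishes unless the segment $\{x+z+\tau v\colon|\tau|\le2r\ell\}$ meets $\partial L_s$. So the contribution is at most $2r\ell$ times the area of $\partial L_s$ inside the slab $|\ip v{y-x}|\le2r\ell$.

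Boundary points whose normal is within $\theta$ of $\pm v$ have area at most $\mu_s(B(v,\theta))+\mu_s(B(-v,\theta))$. If $\theta\ge\pi/2$ there are no others. Otherwise, almost every hyperplane orthogonal to $v$ meets $\partial L_s$ in a set of $(d-2)$-dimensional measure at most $K\ell^{d-2}$, by convexity. The coarea formula then bounds the area of the remaining points in the slab by $Kr\ell^{d-1}/\sin\theta$. Integrating over $s$ gives \eqref{e:two}.

\emph{Step 3: counting caps.} We may assume $\eps\le1$. Put $r_k=2^k\eps/K_1$, and let $k^*\ge0$ be the largest $k$ with $r_k\le1/12$. Let $k(x)$ be the largest $k\le k^*$ such that $G_x(\eps)$ contains a cap of radius $r_k$ centred within $10r_k$ of $v_x$. By \eqref{e:one}, $k=0$ always qualifies.

Suppose that $k(x)=k<k^*$. Then the right sides of \eqref{e:one} and \eqref{e:two} exceed $\eps$ for $r=r_{k+1}$. The first gives $(1+\|x\|)^\beta<2^{k+1}$. The second then gives, for all $\theta>0$,
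\[
\Lambda(B(v_x,\theta))+r_{k+1}/\theta>2\gamma_k,\qquad\text{where }\gamma_k=\frac{K_1}{2K_2}\,2^{-(k+1)(1+d/\beta)}.
\]
With $\theta_k=r_{k+1}/\gamma_k$ we obtain $\Lambda(B(v_x,\theta_k))>\gamma_k$. At most $K/\gamma_k$ caps with this property can be pairwise disjoint. So all such directions $v_x$ lie in $K/\gamma_k$ caps of radius $2\theta_k$.

The $10r_k$-neighbourhood of these caps can be covered by at most $K\gamma_k^{-d}\le K2^{kd(1+d/\beta)}$ caps of radius $r_k/2$. Each $G_x(\eps)$ with $k(x)=k$ contains one of these small caps. The same conclusion holds for $k=k^*$, since $r_{k^*}>1/24$ and we may cover the whole sphere. The union bound gives
\[
\PP(\Delta_n(\R^d)>\eps)\le K\sum_{k\ge0}2^{kd(1+d/\beta)}\exp\bigl(-c\,2^{k(d-1)}n\eps^{d-1}\bigr).
\]
If $cn\eps^{d-1}\ge1$, the right side is at most $K\exp(-cn\eps^{d-1})$. Otherwise the claimed bound is trivial for $K\ge e$. Integrating over $\eps$ bounds the expectation. \qed

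\end{document}
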